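\documentclass{amsart}
\usepackage{amssymb, amsfonts, mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ten}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\fs}{f_{\sharp}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title{A short proof of the formal Wirthm\"uller isomorphism}
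\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formal Wirthm\"uller isomorphism theorem of Fausk, Hu, and May identifies the
right adjoint of a monoidal functor between triangulated categories with a twist of
its left adjoint, once the two are known to agree on generators. Its proof rests on
the structure theory of compactly generated categories. We replace that theory by the
Yoneda lemma and one elementary lemma on homological functors. The new argument
also shows that the side conditions of the theorem can be dropped. The same tools,
together with Brown's construction of adjoints, give the formal Verdier and
Grothendieck isomorphism theorems.
\end{abstract}

\maketitle

\tableofcontents

The formal Wirthm\"uller isomorphism theorem \cite[6.1]{FHM} concerns a projection map
$\bar\pi$ and a comparison map $\omega$ from a right adjoint to a twisted left adjoint.
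Both are assumed to be isomorphisms on a set of compact generators. The theorem extends
this to all objects for $\bar\pi$ and, under two different side conditions, to
dualizable objects and to all objects for $\omega$. Fausk, Hu, and May deduce it from
two structure theorems, which they quote from Neeman \cite{N96} and from Hovey,
Palmieri, and Strickland \cite{HPS}. These identify the localizing subcategory and the
thick subcategory spanned by the generators, and they carry the weight of the proof.
The closest later treatment, by Balmer, Dell'Ambrogio, and Sanders \cite{BDS},
assumes that compact and dualizable objects coincide in both categories, and it
too rests on Neeman's theory.

We give a proof that quotes neither structure theorem. In \S1 we observe that
$\bar\pi$ is a map between left adjoints, so that the claim about it follows from the
Yoneda lemma, with no triangulation or compactness. In \S2 we prove the one
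fact about compactly generated categories that we need for $\omega$. The theorem follows
in \S3, by applying that fact to the left adjoint. Up to this point there are no
homotopy colimits, localizing subcategories, representability theorems, or octahedra,
and we never show that a right adjoint preserves coproducts.

The remaining sections are complements. In \S4 we carry the argument a little further
and find that $\omega$ is an isomorphism on all objects with neither side condition.
We have not seen this in the literature. In \S5 we prove the companion Verdier and
Grothendieck theorems \cite[6.4, 6.5]{FHM}. Their printed statements omit
three hypotheses that their proofs use. We state these hypotheses, and in \S6 we show by
example that none can be deleted. We end by recording where our ingredients come from.
Numbered references to \cite{FHM} are to the arXiv version.

\section{The setting: three adjoints and the map $\omega$}

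A set $\sG$ of objects of a category $\sA$ {\em detects isomorphisms} if a map $u$ is
an isomorphism whenever $\sA(G,u)$ is bijective for all $G\in\sG$.

\begin{lem}\label{left}
Let $\sG$ detect isomorphisms in $\sA$, and let $\theta\colon F\rtarr F'$ be a natural
map between functors $\sA\rtarr\sB$ that have right adjoints $R$ and $R'$. If
$\theta_G$ is an isomorphism for all $G\in\sG$, then $\theta$ is an isomorphism.
\end{lem}
\begin{proof}
Fix $Z\in\sB$. By the Yoneda lemma, the natural function
$$\sA(X,R'Z)\iso\sB(F'X,Z)\xrightarrow{\ \theta_X^*\ }\sB(FX,Z)\iso\sA(X,RZ)$$
is induced by a map $R'Z\rtarr RZ$. The function is bijective for $X\in\sG$, so this
map is an isomorphism. Thus $\theta_X^*$ is bijective for all $X$ and $Z$, and each
$\theta_X$ is an isomorphism.
\end{proof}

We use the notation of \cite{FHM}. Throughout, $f^*\colon\sD\rtarr\sC$ is a strong
symmetric monoidal functor between closed symmetric monoidal categories, whose units
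are $T\in\sD$ and $S\in\sC$. It has a right adjoint $f_*$, with unit $\eta$ and counit
$\varepsilon$. We suppress the associativity and unit isomorphisms, as well as the
isomorphisms $f^*T\iso S$ and $f^*(Y\ten Z)\iso f^*Y\ten f^*Z$.

Until the end of \S4, $f^*$ also has a left adjoint $f_!$, with unit $\zeta$ and
counit $\sigma$, and we are given an object $C\in\sC$ and an isomorphism
$f_*S\iso f_!C$. Put $\fs X=f_!(X\ten C)$, and let $\tau$ be the composite
$T\xrightarrow{\eta}f_*S\iso\fs S$. The projection map
$$\bar\pi_{Y,X}\colon f_!(f^*Y\ten X)\rtarr Y\ten f_!X$$
is the adjoint of $\id\ten\zeta$. It satisfies
$\bar\pi_{Z\ten Y,X}=(\id\ten\bar\pi_{Y,X})\circ\bar\pi_{Z,f^*Y\ten X}$, since both
sides are adjoint to $\id\ten\id\ten\zeta$.

Suppose that $\bar\pi$ is an isomorphism, and use it to identify $\fs(f^*Y\ten X)$ with
$Y\ten\fs X$. A map $g\colon f^*Y\rtarr X$ then determines a map
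$$\br{g}\colon Y\xrightarrow{\ \id\ten\tau\ }Y\ten\fs S=\fs f^*Y
\xrightarrow{\ \fs g\ }\fs X.$$
Naturality and the identity just noted give two rules:
\begin{equation}\label{rules}
\br{u\circ g\circ f^*y}=\fs u\circ\br{g}\circ y
\qquad\text{and}\qquad
\br{\id_{f^*Z}\ten g}=\id_Z\ten\br{g}.
\end{equation}
The comparison map of \cite[4.7]{FHM} is
$$\omega_X=\br{\varepsilon_X}\colon f_*X\rtarr\fs X.$$
By the first rule, the $(f^*,f_*)$ adjunction identifies $\sD(Y,\omega_X)$ with
\begin{equation}\label{rep}
\omega_{Y,X}\colon\sC(f^*Y,X)\rtarr\sD(Y,\fs X),\qquad g\longmapsto\br{g}.
\end{equation}

\section{One lemma on triangulated categories}

A functor from a triangulated category $\sA$ to abelian groups is {\em homological} if
it is additive and takes distinguished triangles to exact sequences. An object $X$ is
{\em compact} if $\sA(X,-)$ preserves the coproducts that exist in $\sA$.

\begin{defn}
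We say that $\sA$ is {\em compactly generated} by a set $\sG$ if $\sA$ has all
coproducts, the objects of $\sG$ are compact, and $\sG$ detects isomorphisms. As in
\cite[5.3]{FHM}, in the monoidal case the unit must also be compact. An object is
{\em finitely built} if it lies in the smallest full triangulated subcategory that
contains $\sG$ and is closed under isomorphism.
\end{defn}

Finitely built objects are compact, by the five lemma.

\begin{lem}\label{key}
Let $\sA$ be compactly generated by $\sG$, and let $H$ be a homological functor on
$\sA$ that preserves coproducts. Then every $a\in H(X)$ has the form $u_*b$, where
$u\colon B\rtarr X$ is a map from a finitely built object and $b\in H(B)$.
\end{lem}
\begin{proof}
Call an element {\em small} if it has this form. Sums and images of small elements are
small. If $P$ is a coproduct of objects of $\sG$, then all elements of $H(P)$ are small.

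Put $X_0=X$ and choose distinguished triangles
$$P_n\rtarr X_n\xrightarrow{\ j\ }X_{n+1}\xrightarrow{\ \partial\ }\Sigma P_n,$$
where $P_n$ is the coproduct of one copy of $G$ for each map $G\rtarr X_n$ with
$G\in\sG$. Let $a_n\in H(X_n)$ be the image of $a$. The maps $j$ assemble to an
endomorphism $s$ of $\coprod X_n$. For $G\in\sG$ we have $\sA(G,j)=0$, hence
$\sA(G,s)=0$ by compactness. Since $\sG$ detects isomorphisms, {\em $\id-s$ is an
isomorphism}. Therefore
$$(a,0,0,\dots)=(\id-s)_*(b_0,b_1,b_2,\dots)$$
for some element $(b_n)$ of $\bigoplus H(X_n)$. Comparing components gives $b_n=a_n$.
Thus for large $n$ the element $a_n$ is zero, and in particular small.

It remains to show that $a_n$ is small if $a_{n+1}$ is. Write $a_{n+1}=u_*b$, with
$u\colon B\rtarr X_{n+1}$ and $B$ finitely built. As $B$ is compact, $\partial u$
factors through a map $v\colon B\rtarr\Sigma P'$, where $P'$ is a finite subcoproduct of
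$P_n$. Complete this to a map of distinguished triangles
$$\xymatrix{
P'\ar[r]\ar[d] & B'\ar[r]\ar[d]^{u'} & B\ar[r]^-{v}\ar[d]^{u} & \Sigma P'\ar[d]\\
P_n\ar[r] & X_n\ar[r]_-{j} & X_{n+1}\ar[r]_-{\partial} & \Sigma P_n.}$$
Then $B'$ is finitely built. Since $\partial_*a_{n+1}=0$ and $P'$ is a summand of $P_n$,
we have $v_*b=0$, so $b$ lifts to some $b'\in H(B')$. Now $j_*$ kills $a_n-u'_*b'$, which
therefore comes from $H(P_n)$. Hence $a_n$ is a sum of two small elements.
\end{proof}

\section{The formal Wirthm\"uller isomorphism theorem}

From now on $\sC$ and $\sD$ are triangulated, and $f^*$ and the functors $(-)\ten X$ on
both categories are exact. We use the elementary fact that a left or right adjoint of
an exact functor is exact \cite[5.3.6]{N01}. Thus $\fs$ is an exact left adjoint, and
both sides of (\ref{rep}) are homological functors of $X$.

\begin{thm}[Formal Wirthm\"uller isomorphism]\label{W}
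Let $\sC$ be compactly generated by $\sG$.
\begin{enumerate}
\item[(i)] If $\bar\pi_{Y,X}$ is an isomorphism for all $Y$ and all $X\in\sG$, then it is
an isomorphism for all $Y$ and $X$.
\end{enumerate}
Assume that this holds and that $\omega_X$ is an isomorphism for $X\in\sG$.
\begin{enumerate}
\item[(ii)] The map $\omega_X$ is an isomorphism for all compact $X$, and in particular
for all dualizable $X$.
\item[(iii)] If $\sD$ is compactly generated by objects $Y$ such that $f^*Y$ is compact,
then $\omega_X$ is an isomorphism for all $X$.
\end{enumerate}
\end{thm}

In \cite[6.1]{FHM}, the dualizable case of (ii) is stated under the condition that the
objects of $\sG$ be dualizable. The condition in (iii) is printed there with the
generators of $\sC$, on which $f^*$ is not defined. We read it as it is applied in
\cite[\S1]{May}; Theorem \ref{strong} will make the reading immaterial.

\begin{proof}
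(i) For fixed $Y$, the source and target of $\bar\pi$ are composites of left adjoints in
the variable $X$. Apply Lemma \ref{left}.

(ii) Call $X$ {\em good} if $\omega_X$ is an isomorphism. The objects $U=\Sigma^{\pm1}T$
are invertible, and $f^*U\ten X\iso\Sigma^{\pm1}X$. The second rule in (\ref{rules})
identifies $\omega_{Y,X}$ with $\omega_{U\ten Y,\,f^*U\ten X}$, so good objects are
closed under $\Sigma^{\pm1}$. By the five lemma, all finitely built objects are good.
If $X$ is compact, Lemma \ref{key} applies to $H=\sC(X,-)$ and $a=\id_X$. It exhibits $X$
as a retract of a good object, so $X$ is good. A dualizable $X$, with dual $DX$, is
compact because $\sC(X,-)\iso\sC(S,DX\ten-)$.

(iii) We first prove two statements that do not use the condition in (iii). Let
$Y\in\sD$ be compact and let $X\in\sC$ be arbitrary.
\begin{enumerate}
\item[(A)] {\em The function $\omega_{Y,X}$ is surjective.}
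\item[(B)] {\em If $f^*Z$ is good and $g\colon f^*Z\rtarr X$ satisfies $\br g=0$, then
$g\circ f^*y=0$ for every $y\colon Y\rtarr Z$.}
\end{enumerate}
For (A), apply Lemma \ref{key} to $H=\sD(Y,\fs(-))$. Any map $Y\rtarr\fs X$ has the form
$\fs u\circ b$, where the source of $u$ is good. Then $b=\br h$ for some $h$, and
$\fs u\circ b=\br{uh}$.

For (B), choose a distinguished triangle
$X'\xrightarrow{i}f^*Z\xrightarrow{g}X\rtarr\Sigma X'$. Since
$\fs g\circ\br{f^*y}=\br g\circ y=0$, the map $\br{f^*y}$ factors through $\fs i$. By (A)
for $X'$, it equals $\fs i\circ\br h=\br{ih}$ for some $h\colon f^*Y\rtarr X'$. As $f^*Z$
is good, $f^*y=ih$. Hence $g\circ f^*y=0$.

Now let $Y$ be one of the given generators of $\sD$. Then $f^*Y$ is good by (ii), so (A)
and (B), with $y=\id_Y$, show that $\sD(Y,\omega_X)$ is bijective. These $Y$ detect
isomorphisms.
\end{proof}

\section{Removing the side conditions}

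Statements (A) and (B) ask nothing of $f_*$, and this leaves room for an improvement.

\begin{thm}[Unconditional Wirthm\"uller isomorphism]\label{strong}
Let $\sC$ be compactly generated by $\sG$. If $\bar\pi$ and $\omega$ are isomorphisms for
$X\in\sG$, then they are isomorphisms for all $X\in\sC$.
\end{thm}
\begin{proof}
By Theorem \ref{W}, $\bar\pi$ is an isomorphism and $S$ is good. The functor $f_!$
preserves compact objects, since $\sD(f_!X,-)\iso\sC(X,f^*(-))$ and $f^*$ is a left
adjoint. Put $A=f_!S$ and $E=\fs S$. Apply (B) to $y=\sigma\colon A\rtarr T$. Since
$f^*\sigma\circ\zeta=\id_S$, we find that $\omega_{T,X}$ is injective for every $X$.

We next show that every $f^*Z$ is good. Put $c=\br{\zeta_S}\colon T\rtarr A\ten E$.
Because $\bar\pi_{Y,S}$ is an isomorphism, $k\mapsto f^*k\circ(\id\ten\zeta_S)$ is a
bijection from $\sD(Y\ten A,Z)$ to $\sC(f^*Y,f^*Z)$. By (\ref{rules}), it identifies
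$\omega_{Y,f^*Z}$ with
$$\Phi_{Y,Z}\colon\sD(Y\ten A,Z)\rtarr\sD(Y,Z\ten E),\qquad
\Phi(k)=(k\ten\id_E)\circ(\id_Y\ten c).$$
Since $S$ is good, there is a map $e\colon E\ten A\rtarr T$ with $\Phi(e)=\id_E$. For
$l\colon Y\rtarr Z\ten E$, put $\Psi(l)=(\id_Z\ten e)\circ(l\ten\id_A)$. The
functoriality of $\ten$ gives
$$\Phi\Psi(l)=(\id_Z\ten\Phi(e))\circ l=l
\qquad\text{and}\qquad
\Psi\Phi(k)=k\circ(\id_Y\ten\Psi(c)).$$
In particular $\Phi\Psi(c)=c=\Phi(\id_A)$. The first paragraph shows that $\Phi_{T,A}$ is
injective, so $\Psi(c)=\id_A$. Thus $\Psi$ is inverse to $\Phi$, and $f^*Z$ is good.

Now (A) and (B) show that $\sD(Y,\omega_X)$ is bijective for all compact $Y$ and all $X$.
Taking $Y=f_!G$ with $G\in\sG$, we see that $f^*\omega_X$ is an isomorphism. Hence
$\sD(Y,\omega_X)$ is bijective whenever $Y$ is a retract of an object in the image of
$f_!$. The target $\fs X$ of $\omega_X$ is such a $Y$. So is the source, because
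$$\id\ten\eta\colon f_*X\rtarr f_*X\ten f_*S\iso f_*X\ten f_!C\iso f_!(f^*f_*X\ten C)$$
is split by the adjoint of $\varepsilon\ten\varepsilon$. The first case gives a map $\psi$
with $\omega_X\psi=\id$. The second allows us to cancel in
$\omega_X\psi\omega_X=\omega_X$, and so $\psi\omega_X=\id$.
\end{proof}

It follows that $f_*$ preserves coproducts, and hence that $f^*$ preserves compact
objects. The compactness required in Theorem \ref{W}(iii) is therefore a consequence
of the other hypotheses. The hypothesis that $\omega$ be an isomorphism on $\sG$ is
essential, as May shows in \cite[\S2]{May}.

\section{The formal Verdier and Grothendieck isomorphism theorems}

The Grothendieck theorem asserts that an adjoint exists, so here representability
cannot be avoided. The following result is due to Neeman \cite[4.1]{N96}. For
completeness we include a proof. It is Brown's argument \cite{Brown}, and we claim no
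simplification of it.

\begin{lem}\label{adjoint}
Let $\sA$ be compactly generated by $\sG$. Every exact functor $F\colon\sA\rtarr\sB$ that
preserves coproducts is a left adjoint.
\end{lem}
\begin{proof}
We may assume that $\sG$ is closed under $\Sigma^{\pm1}$. Fix $Z\in\sB$. We must
represent $K=\sB(F(-),Z)$. Consider pairs $(X,x)$ with $x\in K(X)$, and call a pair
{\em universal} if $g\mapsto g^*x$ is a bijection $\sA(G,X)\rtarr K(G)$ for all
$G\in\sG$. Any map between universal pairs is an isomorphism.

Every pair $(X,x)$ maps to a universal one. Indeed, let $(X_0,x_0)$ be its coproduct
with all the pairs $(G,y)$, $G\in\sG$. Form a tower as in Lemma \ref{key}, but index $P_n$
only on those $g\colon G\rtarr X_n$ with $g^*x_n=0$, so that $x_n$ extends to some
$x_{n+1}\in K(X_{n+1})$. By construction, $\colim\sA(G,X_n)\iso K(G)$. Let $U$ be the cone
of $\id-s$. Since $\id-s$ is injective on $\bigoplus\sA(G,X_n)$ for all $G\in\sG$, we have
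$\sA(G,U)\iso\colim\sA(G,X_n)$. The family $(x_n)$ is killed by $(\id-s)^*$, so it
extends to some $u\in K(U)$, and $(U,u)$ is universal.

A universal pair $(U,u)$ represents $K$. Given $(X,x)$, map $(U\oplus X,(u,x))$ to a
universal pair $(U',u')$. Then $U\rtarr U'$ is an isomorphism, so $x$ is pulled back from
$u$. Given $g\colon X\rtarr U$ with $g^*u=0$, extend $u$ over the cone of $g$ and map the
resulting pair to a universal pair $(U',u')$. The isomorphism $U\rtarr U'$ kills $g$, so
$g=0$.
\end{proof}

We now change notation. Let $f_!\colon\sC\rtarr\sD$ be any exact functor with a right
adjoint $f^!$ and counit $\sigma$, and let
$$\hat\pi_{Y,X}\colon Y\ten f_!X\rtarr f_!(f^*Y\ten X)$$
be a natural map. We call $\hat\pi$ {\em coherent} if $\hat\pi_{T,X}=\id$ and
$\hat\pi_{Z\ten Y,X}=\hat\pi_{Z,f^*Y\ten X}\circ(\id\ten\hat\pi_{Y,X})$. If $\hat\pi$ is
an isomorphism, the adjoint of $(\id\ten\sigma)\circ\hat\pi^{-1}$ is a map
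$$\phi\colon f^*Y\ten f^!Z\rtarr f^!(Y\ten Z).$$
In the next two theorems, the variables $X$ and $Z$ are unrestricted.

\begin{thm}[Formal Verdier isomorphism]\label{V}
Let $\sD$ be compactly generated by $\sH$, and let $\hat\pi$ be an isomorphism for
$Y\in\sH$.
\begin{enumerate}
\item[(i)] The map $\hat\pi$ is an isomorphism for all $Y$.
\item[(ii)] If $\hat\pi$ is coherent, then $\phi$ is an isomorphism for dualizable $Y$.
\item[(iii)] If, moreover, the objects of $\sH$ are dualizable and $f^!$ preserves
coproducts, then $\phi$ is an isomorphism for all $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Lemma \ref{left} in the variable $Y$. Given (ii), so is (iii), since $f^!$
is then a left adjoint by Lemma \ref{adjoint}.

For (ii) we spell out the duality argument of \cite[5.4]{N96} and \cite[\S3]{FHM}.
Identify $Y\ten f_!X$ with $f_!(f^*Y\ten X)$ by $\hat\pi$, and let
$\ev\colon DY\ten Y\rtarr T$ be the evaluation. For $g\colon X\rtarr f^*Y\ten f^!Z$ and
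$h\colon f_!X\rtarr Y\ten Z$, put
\begin{align*}
g^\flat&=(f^*\ev\ten\id)\circ(\id\ten g)\colon f^*DY\ten X\rtarr f^!Z,\\
h^\flat&=(\ev\ten\id)\circ(\id\ten h)\colon DY\ten f_!X\rtarr Z.
\end{align*}
Both operations are bijections, since $Y$ is dualizable and $f^*$ preserves dual pairs.
The adjoint of $\phi g$ is $h=(\id\ten\sigma)\circ f_!g$. By coherence and naturality,
$$h^\flat=\sigma\circ(\ev\ten\id)\circ(\id\ten f_!g)=\sigma\circ f_!(g^\flat),$$
which is the adjoint of $g^\flat$. Hence $g\mapsto\phi g$ is bijective for every $X$.
\end{proof}

Let $\pi\colon Y\ten f_*X\rtarr f_*(f^*Y\ten X)$ be the adjoint of $\id\ten\varepsilon$.
It is coherent: $\pi_{T,X}$ is adjoint to $\varepsilon$, and both sides of the second
identity are adjoint to $\id\ten\id\ten\varepsilon$.

\begin{thm}[Formal Grothendieck isomorphism]\label{G}
Let $\sD$ be compactly generated by $\sH$. Assume that, for $Y\in\sH$, the object $f^*Y$
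is compact and $\pi$ is an isomorphism. Then $\pi$ is an isomorphism for all $Y$. If
$\sC$ is compactly generated, then $f_*$ has a right adjoint $f^!$. Whenever $f^!$
exists, $\phi$ is an isomorphism for dualizable $Y$, and it is an isomorphism for all
$Y$ if the objects of $\sH$ are dualizable and $f^!$ preserves coproducts.
\end{thm}
\begin{proof}
Let $U=\Sigma^{\pm1}T$. If $y\colon Y\rtarr f_*X$ is adjoint to $g$, then
$\pi_{U,X}\circ(\id_U\ten y)$ is adjoint to $\id_{f^*U}\ten g$. As $U$ and $f^*U$ are
invertible, $\pi_{U,X}$ is an isomorphism. By coherence, $\pi$ is an isomorphism on all
shifts of objects of $\sH$. For $Z\in\sH$ and $X\in\sC$, it induces a map
$$\sD(Z,Y\ten f_*X)\rtarr\sC(f^*Z,f^*Y\ten X)$$
of homological functors of $Y$ that preserve coproducts. By the five lemma, this map is
bijective for finitely built $Y$. By Lemma \ref{key}, it is surjective for all $Y$. Its
kernel is then homological and preserves coproducts, so it vanishes by the same lemma.
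Thus $\pi$ is an isomorphism.

For $Z\in\sH$, the functor $\sD(Z,-)$ carries $\coprod f_*X_i\rtarr f_*\coprod X_i$ to the
bijection $\bigoplus\sC(f^*Z,X_i)\rtarr\sC(f^*Z,\coprod X_i)$. So $f_*$ preserves
coproducts, and Lemma \ref{adjoint} gives $f^!$ when $\sC$ is compactly generated. The
rest is Theorem \ref{V} with $f_!=f_*$.
\end{proof}

\section{Examples and remarks on earlier proofs}

Three hypotheses in \S5 are absent from the statements \cite[6.4, 6.5]{FHM}: the
dualizability of the generators, the coherence of $\hat\pi$, and the compact generation
of $\sC$. The proofs there use them to know that $\phi$ is an isomorphism on generators,
to carry out a diagram chase, and to apply the adjoint functor theorem to $f_*$,
respectively. We show that none can simply be deleted. Let $k$ be a field.

\begin{exmp}[Dualizable generators]
Let $\sC=D(k)$, and let $\sD$ be the derived category of arrows $Y_0\rtarr Y_1$ of vector
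spaces, with the termwise tensor product. Put $f^*Y=Y_0$. Then $f_*X=(X\rtarr0)$, the map
$\pi$ is an isomorphism, and $f^!Y$ is the fiber of $Y_0\rtarr Y_1$. The functor $f^*$
preserves compact objects and $f^!$ preserves coproducts. But $f^!T=0$ and $f^!f_*k=k$,
so $\phi$ is not an isomorphism for $Y=f_*k$ and $Z=T$.
\end{exmp}

\begin{exmp}[Coherence]
Let $\sC=\sD$ be the derived category of complex representations of the symmetric group
on three letters, and let $V$ be the irreducible representation of dimension two. Take
$f^*=\id$ and $f_!X=V\ten X$. By semisimplicity, we may define a natural isomorphism
$Y\ten V\rtarr V\ten Y$ on irreducible $Y$ and extend it over sums and shifts. Use the
identity for $Y=V$ and the symmetry otherwise, and tensor with $X$ to obtain $\hat\pi$.
For $Y=V$ and $Z=T$, the map $\phi\colon V\ten DV\rtarr\Hom(V,V)$ sends $v\ten\lambda$ to
$\lambda(v)\,\id$. It has rank one, although $V$ is dualizable.
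\end{exmp}

\begin{exmp}[Existence of $f^!$]
Let $R=k[x,y]/(x,y)^2$, $\sD=D(k)$, and $f^*=R\ten_k(-)$. Let $\sC$ be the triangulated
subcategory of $D(R)$ generated by the image of $f^*$. Since $R$ is finite dimensional,
$f^*$ commutes with the derived functors $\ten$ and $\Hom$, so $\sC$ is closed under
both. The functor $f_*$ is forgetful, and $\pi$ is an isomorphism.

A coproduct that exists in $\sC$ agrees with the coproduct in $D(R)$. Indeed, the cone
$Q$ of the comparison map satisfies $\Hom(Q,R)=0$, hence $\Hom(Q\ten k,R)=0$. As
$Q\ten k$ is a sum of shifts of $k$, it must vanish, and then $Q=0$ because $R$ has
finite length. Thus $f^*k$ is compact in $\sC$.

If $f^!$ existed, testing against the shifts of $R$ would show that $f^!k$ is the module
$M=\Hom_k(R,k)$. Being in $\sC$, it would be an $n$-fold extension of objects $f^*Y$ for
some $n$. By induction on $n$, any composite of $n$ maps that starts at such an extension
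is zero if each map is zero on homology. The canonical map $M\rtarr\Sigma^n\Omega^nM$ to
the shifted $n$th syzygy is such a composite, so $M$ would have finite projective
dimension. This is false, since $R$ is local Artinian and $M$ is not free.
\end{exmp}

\begin{rem}
Lemma \ref{left} is an instance of the conjugation of natural maps \cite[IV.7]{Mac}.
Fausk, Hu, and May use conjugation systematically in \cite[\S\S1--2]{FHM}, though not to
pass from generators to all objects.

The conclusion of Lemma \ref{key} is known as a consequence of the structure theory; see
\cite[\S2.3]{HPS} and \cite[\S2]{Krause}. For corepresentable $H$ it goes back to Neeman
\cite[2.3]{N92}, with refinements by Bondal and Van den Bergh \cite[2.2.4]{BV} and
Rouquier \cite[\S3.3]{Rou}, and the passage to a finite subcoproduct is borrowed from
their arguments. The usual route first presents $X$ as a homotopy colimit of cell objects
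and then cuts the cell structure down. We prove the lemma first, with no such
presentation. Our tower is the Adams resolution by ghosts studied by Christensen
\cite{Chr}, where the vanishing of composites used in the last example can also be
found. The use of $\id-s$ to make an element die at a finite stage is modeled on Bass's
argument for perfect rings \cite{Bass}. What we add is this direct route to the lemma,
its application to $\fs$ through (A) and (B), and Theorem \ref{strong}.
\end{rem}

\end{document}
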